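\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand*{\nn}{\mathbb{N}}
\newcommand*{\zz}{\mathbb{Z}}
\newcommand*{\from}{\colon}
\newcommand*{\bsigma}{{\boldsymbol{\sigma}}}
\newcommand*{\green}[1]{\mathrel{\mathcal{#1}}}
\newcommand*{\Om}[1]{\overline{\Omega}_{#1}\mathsf{S}}
\newcommand*{\cl}[1]{\overline{#1}}
\newcommand*{\gen}[1]{\langle #1\rangle}
\newcommand*{\card}{\operatorname{Card}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Combinatorial approach to saturating sequences]{Combinatorial
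  approach to saturating and recognizable directive sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida, Costa and Goulet-Ouellet introduced saturating directive
  sequences, which are defined in terms of free profinite semigroups,
  and proved a four-part theorem relating them to recognizability. We
  give a short combinatorial proof of that theorem, under weaker
  hypotheses. For a primitive directive sequence $\bsigma$, we show
  that recognizability implies saturation, and that $\bsigma$ is
  recognizable in each of the following cases: it consists of pure
  encodings; it is saturating and consists of encodings; it is
  recurrent and eventually recognizable. Profinite semigroups serve
  only to restate the definition of saturation in terms of finite words.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}
\label{s:intro}

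Every minimal shift space is generated by a primitive \emph{directive
  sequence}, that is, by a suitable sequence
$\bsigma=(\sigma_n)_{n\in\nn}$ of homomorphisms
$\sigma_n\from A_{n+1}^+\to A_n^+$. Such a representation is most useful
when it is \emph{recognizable}, meaning that points can be
desubstituted in only one way at every level. For a constant sequence
generating an aperiodic shift space, recognizability is Moss\'e's
theorem~\cite{Mosse92,Mosse96}. For an aperiodic shift space generated
by a sequence of finite alphabet rank, Berth\'e, Steiner, Thuswaldner
and Yassawi~\cite{BSTY} proved \emph{eventual} recognizability, which
allows finitely many exceptional levels. Exceptional levels do occur,
and one would like conditions that exclude them.

Almeida, Costa and Goulet-Ouellet obtained such conditions in~\cite{ACG},
the opening paper of a series continued in~\cite{ACG2}. Their starting
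point is the regular $\mathcal J$-class that Almeida~\cite{Almeida05}
attached to each minimal shift space in a free profinite semigroup. They
call $\bsigma$ \emph{saturating} when some maximal subgroup of that class
lies in the closure of the image of $\sigma_0\circ\cdots\circ\sigma_n$ for
all $n$. Their main theorem is contained in the following one, whose
proof is the purpose of this paper. The terminology is that
of~\cite{ACG} and is recalled in Sections~\ref{s:dynamics}
and~\ref{s:saturating}.

\begin{theorem}
  \label{t:main}
  For every primitive directive sequence $\bsigma$:
  \begin{enumerate}
  \item\label{i:main-1} if $\bsigma$ is recognizable, then it is
    saturating;
  \item\label{i:main-2} if $\bsigma$ is pure, then it is recognizable;
  \item\label{i:main-3} if $\bsigma$ is saturating and encoding, then it
    is recognizable;
  \item\label{i:main-4} if $\bsigma$ is recurrent and eventually
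    recognizable, then it is recognizable.
  \end{enumerate}
\end{theorem}

In~\cite[Theorem~1.1]{ACG}, eventual recognizability is assumed in all
four statements, and~\ref{i:main-4} further requires $\bsigma$ to be
bounded and encoding. The proof given there rests on a structure theory
for profinite images of directive sequences and on the injectivity of
profinite extensions of encodings~\cite{MSW}. For~\ref{i:main-4} it also
uses free profinite categories and the theorem of Rhodes and
Steinberg~\cite{RS08} that closed subgroups of free profinite semigroups
are torsion-free. None of this is needed here. In particular, our proofs
of~\ref{i:main-2} and~\ref{i:main-4} are purely combinatorial; the
problem of finding such proofs is raised at the end
of~\cite[Section~10]{ACG}.

The first three statements come from a single criterion. Let $\varphi$ be
a homomorphism and $Y$ a minimal shift space over its domain. Two words
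$u,v$ of $Y$ form a \emph{frame} if the words of the image shift space
that begin with $\varphi(u)$ and end with $\varphi(v)$, without overlap,
all lie in the image of~$\varphi$. An encoding is recognizable in $Y$
exactly when it has a frame, and both purity and saturation provide one.
For the fourth statement, we factor some
$\sigma_0\circ\cdots\circ\sigma_n$ through as small an alphabet as
possible. Recurrence then produces homomorphisms that admit no further
reduction of the alphabet, and a short induction shows that these are
recognizable.

Several ideas are borrowed. Frames are a version, relative to a shift
space, of the synchronizing pairs of the theory of codes~\cite{Codes}.
The use of words of least rank in a finite automaton also comes from that
theory; see~\cite{BDPRR} for the setting of recurrent languages. Our
proof of~\ref{i:main-1} is a finite form of the one in~\cite{ACG}, and
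the idea of applying purity to powers in a subgroup is found there too.
The work closest to our proof of~\ref{i:main-4} is that of B\'eal,
Perrin, Restivo and Steiner~\cite{BPRS}, who obtain eventual
recognizability by factoring through smaller and smaller alphabets. They
rely on a theorem of Karhum\"aki, Ma\v{n}uch and Plandowski~\cite{KMP},
and we include a short proof of the form of that theorem that we need.
Other sufficient conditions for recognizability, of a different kind,
appear in~\cite{BSTY,BMY}.

Section~\ref{s:dynamics} fixes notation. Section~\ref{s:frames} contains
the criterion and the proof of~\ref{i:main-2}.
Statements~\ref{i:main-1} and~\ref{i:main-3} are proved in
Section~\ref{s:saturating}, the only one involving profinite semigroups.
Section~\ref{s:recurrent}, which depends only on
Section~\ref{s:dynamics}, proves~\ref{i:main-4}.

\section{Symbolic dynamics}
\label{s:dynamics}

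The material in this section is standard; see~\cite{DP}.

\subsection{Basic notions}

Alphabets are finite and nonempty. We write $A^+$ and $A^*$ for the free
semigroup and the free monoid on $A$. For $x\in A^\zz$ we put
$x[i,j)=x[i]\cdots x[j-1]$, and $T$ denotes the shift map. A \emph{shift
  space} is a nonempty closed set $X\subseteq A^\zz$ with $T(X)=X$, and
$L(X)$ is the set of nonempty finite factors of its points. It is
\emph{minimal} if each word of $L(X)$ occurs in all sufficiently long
words of $L(X)$, and \emph{aperiodic} if it has no periodic point.

A homomorphism $\varphi\from A^+\to B^+$ is an \emph{encoding} if it is
injective. An encoding is \emph{pure} if $w^n\in\varphi(A^+)$, with
$w\in B^+$ and $n\ge1$, implies $w\in\varphi(A^+)$. Every homomorphism
acts on $A^\zz$ by concatenation, with $\varphi(y[0])$ starting at
position $0$ of $\varphi(y)$. A shift space $Y\subseteq A^\zz$ has the
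\emph{image shift space}
\begin{equation*}
  \varphi\gen Y=\{T^k\varphi(y): y\in Y,\ 0\le k<|\varphi(y[0])|\}.
\end{equation*}
If $\varphi\gen Y$ is aperiodic, then clearly so is $Y$.

\subsection{S-adic representations}

Let $\bsigma=(\sigma_n)_{n\in\nn}$ be a directive sequence, with
$\sigma_n\from A_{n+1}^+\to A_n^+$. For $n\le m$, put
$\sigma_{n,m}=\sigma_n\circ\cdots\circ\sigma_{m-1}$. Denote by $X_n$ the
set of points of $A_n^\zz$ each of whose finite factors occurs in some
word $\sigma_{n,m}(a)$ with $m\ge n$ and $a\in A_m$. The space represented
by $\bsigma$ is $X(\bsigma)=X_0$.

The sequence is \emph{primitive} if for each $n$ there is $m>n$ such that
all words $\sigma_{n,m}(a)$, $a\in A_m$, have length at least two and
contain every letter of $A_n$. In that case we freely use the following
facts (see~\cite[Section~6.4]{DP} and~\cite[Lemma~4.2]{BSTY}): each $X_n$
is a minimal shift space; the words $\sigma_{n,m}(a)$ belong to $L(X_n)$,
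and their least length tends to infinity with~$m$; and
$X_n=\sigma_{n,m}\gen{X_m}$ for $n\le m$.

We call $\bsigma$ \emph{encoding}, or \emph{pure}, if every $\sigma_n$ is
an encoding, or a pure encoding. It is \emph{recurrent} if for each $n$
there is $m>0$ with
$(\sigma_m,\ldots,\sigma_{m+n})=(\sigma_0,\ldots,\sigma_n)$. Applying this
condition to longer and longer prefixes shows that there are then
infinitely many such $m$.

\subsection{Recognizability}

Let $\varphi\from A^+\to B^+$ be a homomorphism and $Y\subseteq A^\zz$ a
shift space. A \emph{centered $\varphi$-representation in $Y$} of
$x\in B^\zz$ is a pair $(k,y)$ such that $y\in Y$, $x=T^k\varphi(y)$ and
$0\le k<|\varphi(y[0])|$. We view it as a \emph{factorization} of $x$ into
\emph{blocks} $\varphi(y[i])$, each labeled by its letter $y[i]$. The
positions of $x$ at which blocks start are the \emph{cuts} of the
factorization. We say that $\varphi$ is \emph{recognizable in $Y$} if no
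point has two distinct centered $\varphi$-representations in~$Y$. The
next lemma is well known (cf.~\cite[Lemma~3.5]{BSTY}).

\begin{lemma}
  \label{l:composition}
  A composite $\alpha\circ\beta$ is recognizable in $Y$ if and only if
  $\beta$ is recognizable in $Y$ and $\alpha$ is recognizable in
  $\beta\gen Y$.
\end{lemma}

\begin{proof}
  Giving a centered $(\alpha\circ\beta)$-representation of $x$ in $Y$
  amounts to giving a centered $\alpha$-representation $(k,z)$ of $x$ in
  $\beta\gen Y$ together with a centered $\beta$-representation of $z$
  in~$Y$. Every $z\in\beta\gen Y$ has at least one of the latter, and
  occurs in the representation $(0,z)$ of $\alpha(z)$.
\end{proof}

A primitive directive sequence is \emph{recognizable} if $\sigma_n$ is
recognizable in $X_{n+1}$ for all~$n$, and \emph{eventually recognizable}
if this is so for all large $n$. By Lemma~\ref{l:composition}, it is
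recognizable if and only if $\sigma_{0,n}$ is recognizable in $X_n$ for
all $n$, or equivalently for infinitely many $n$.

\section{Frames}
\label{s:frames}

In this section, $\varphi\from A^+\to B^+$ is a homomorphism,
$Y\subseteq A^\zz$ is a minimal shift space, and $X=\varphi\gen Y$.

\subsection{A criterion for recognizability}

\begin{definition}
  A pair $(u,v)$ of words of $L(Y)$ is a \emph{frame} for $\varphi$ in
  $Y$ if
  \begin{equation*}
    L(X)\cap\varphi(u)B^*\varphi(v)\subseteq\varphi(A^+).
  \end{equation*}
\end{definition}

\begin{proposition}
  \label{p:frames}
  The following hold:
  \begin{enumerate}
  \item\label{i:frames-1} if $\varphi$ is recognizable in $Y$, then any
    two sufficiently long words of $L(Y)$ form a frame;
  \item\label{i:frames-2} if $\varphi$ is an encoding with a frame in
    $Y$, then it is recognizable in $Y$.
  \end{enumerate}
\end{proposition}

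\begin{proof}
  \ref{i:frames-1} Each $x\in X$ has a unique centered representation
  $(k,y)$ in $Y$. The points with $k=0$ and those with $k>0$ form two
  disjoint compact sets. Hence there is $N$ such that whether $j$ is a
  cut of a point $x\in X$ depends only on $x[j-N,j+N)$.

  Let $u=u_1u_2$ and $v=v_1v_2$ be words of $L(Y)$, with $u_1,u_2,v_1,v_2$
  of length at least~$N$. In every occurrence of $\varphi(u)$ in a point
  of $X$, there is a cut between $\varphi(u_1)$ and $\varphi(u_2)$,
  because this is so for the occurrences coming from an occurrence of $u$
  in a point of~$Y$. The same goes for $v$. Thus, if
  $w=\varphi(u)t\varphi(v)$ belongs to $L(X)$, then
  $\varphi(u_2)t\varphi(v_1)\in\varphi(A^+)$, and so $w\in\varphi(A^+)$.

  \ref{i:frames-2} Let $(u,v)$ be a frame, and let $(k,y)$ and $(k',y')$
  be centered representations in $Y$ of the same point $x$. By
  minimality, $u$ and $v$ occur in both $y$ and $y'$ arbitrarily far to
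  the left and to the right. Given $N$, we may therefore choose positions
  \begin{equation*}
    i<i'<-N,\qquad N<j'<j
  \end{equation*}
  as follows. In the second factorization, $i'$ is the cut ending an
  occurrence of $\varphi(v)$, and $j'$ is the cut starting an occurrence
  of $\varphi(u)$. In the first factorization, $i$ is the cut starting an
  occurrence of $\varphi(u)$ far to the left of $i'$, and $j$ is the cut
  ending an occurrence of $\varphi(v)$ far to the right of $j'$.

  Then $x[i,i')$ and $x[j',j)$ lie in
  $L(X)\cap\varphi(u)B^*\varphi(v)$, so they equal $\varphi(s)$ and
  $\varphi(t)$ for some $s,t\in A^+$. Let $w$ be the factor of $y$
  labeling the blocks between $i$ and $j$, and $w'$ the factor of $y'$
  labeling the blocks between $i'$ and $j'$. We have
  $\varphi(w)=\varphi(sw't)$, whence $w=sw't$. So the two factorizations
  agree between $i'$ and~$j'$. As $N$ is arbitrary, they are equal.
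\end{proof}

\subsection{Pure encodings}

Applying the next theorem to each $\sigma_n$, with $Y=X_{n+1}$, proves
Theorem~\ref{t:main}\ref{i:main-2}.

\begin{theorem}
  \label{t:pure}
  A pure encoding is recognizable in every minimal shift space.
\end{theorem}

\begin{proof}
  Suppose that $\varphi$ is a pure encoding. Take a complete
  deterministic finite automaton accepting $\varphi(A^+)$, with set of
  states $Q$. The \emph{rank} of a word $w\in B^+$ is $\card(Q\cdot w)$;
  it is at most the rank of any factor of $w$. Choose $t\in L(Y)$ so that
  the rank $r$ of $\varphi(t)$ is least. Then all words of $L(X)$ have
  rank at least $r$.

  Let $\ell$ be such that $t$ occurs in every word of $L(Y)$ of length
  $\ell$, and let $y\in Y$. Color each pair $i<j$ of natural numbers by
  the transformation of $Q$ induced by $\varphi(y[\ell i,\ell j))$.
  Ramsey's theorem gives a monochromatic triangle $i<j<k$. Put
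  $u=y[\ell i,\ell j)$ and $e=\varphi(u)$. Then $e$ acts idempotently on
  $Q$, and $I=Q\cdot e$ has $r$ elements.

  Let $w\in L(X)\cap eB^*e$. Since $w$ ends with $e$ and has rank at
  least $r$, we have $Q\cdot w=I$. Since $w$ begins with $e$, the words
  $ew$ and $w$ act alike. Hence $I\cdot w=I$, so $w^{r!}$ fixes $I$
  pointwise, and
  \begin{equation*}
    q\cdot w^{r!}=(q\cdot e)\cdot w^{r!}=q\cdot e\qquad(q\in Q).
  \end{equation*}
  The automaton accepts $e$, so it accepts $w^{r!}$. By purity,
  $w\in\varphi(A^+)$. Thus $(u,u)$ is a frame, and
  Proposition~\ref{p:frames}\ref{i:frames-2} applies.
\end{proof}

\section{Saturating directive sequences}
\label{s:saturating}

\subsection{Free profinite semigroups and minimal shift spaces}

We need only textbook facts about the free profinite semigroup $\Om B$
(see~\cite{Almeida94,ACKP}). It is a compact metric semigroup in which
$B^+$ is a dense subsemigroup consisting of isolated points. The other
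elements are called \emph{infinite}, and form an ideal. The closures
$\cl K$ of the rational languages $K\subseteq B^+$ are clopen and form a
basis of the topology. In particular, an infinite element has a unique
prefix and a unique suffix of each finite length, and shares them with
all nearby elements.

Two elements are $\mathcal J$-, $\mathcal R$- or $\mathcal L$-equivalent
if each is, respectively, a factor, a prefix or a suffix of the other,
and $\mathcal H=\mathcal R\cap\mathcal L$. In a compact semigroup, being a
factor, a prefix or a suffix are closed relations, and \emph{stability}
holds: if $s\green Jt$ and $s$ is a prefix (suffix) of $t$, then
$s\green Rt$ ($s\green Lt$). By Green's theorem, the maximal subgroups are
the $\mathcal H$-classes that contain a product of two of their elements.

Let $X\subseteq B^\zz$ be a minimal shift space. Every word of $L(X)$ is
a factor of every infinite element of $\cl{L(X)}$. Taking limits, we see
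that these infinite elements lie in a single $\mathcal J$-class, denoted
$J(X)$. For $x\in X$ and $N\ge1$, put
\begin{equation*}
  W_N(x)=L(X)\cap x[0,N)\,B^*\,x[-N,0),
  \qquad
  H(x)=\bigcap_{N\ge1}\cl{W_N(x)}.
\end{equation*}
The sets $W_N(x)$ decrease with $N$, and they are nonempty by minimality.
The following lemma restates results of Almeida and
Costa~\cite{Almeida04,Almeida05,AC09,AC12}. We prove it for completeness.

\begin{lemma}
  \label{l:subgroups}
  The maximal subgroups of $J(X)$ are the sets $H(x)$ with $x\in X$.
\end{lemma}

\begin{proof}
  Let $s$ be a factor of an element of $\cl{L(X)}$. If $K$ is rational
  and $s\in\cl K$, then the open set $\cl{B^*KB^*}$ meets $L(X)$, and so
  $K$ meets $L(X)$. Hence $s\in\cl{L(X)}$. It follows that
  $J(X)=\cl{L(X)}\setminus B^+$, and that $H(x)$ consists of the elements
  of $J(X)$ having every $x[0,N)$ as a prefix and every $x[-N,0)$ as a
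  suffix.

  If $s,t\in J(X)$ have the same finite prefixes, then a cluster point of
  these prefixes belongs to $J(X)$ and is a prefix of both, so
  $s\green Rt$ by stability. The converse is clear, and the dual holds
  for suffixes. Therefore $H(x)$ is an $\mathcal H$-class. For each $N$,
  minimality gives $0<i<j$ such that $x[0,i)$, $x[i,j)$ and their product
  all lie in $W_N(x)$: take occurrences of $x[-N,N)$ centered at $i$ and
  $j$, with $i$ and $j-i$ large. By compactness, $H(x)$ contains a
  product of two of its elements, so it is a maximal subgroup.

  Finally, let $e\in J(X)$ be idempotent. Define $x\in B^\zz$ by letting
  $x[0,N)$ and $x[-N,0)$ be the prefix and the suffix of $e$ of length
  $N$. Each $x[-N,N)$ is a factor of $ee=e$, so it lies in $L(X)$. Thus
  $x\in X$ and $e\in H(x)$.
\end{proof}

\subsection{Saturation and recognizability}

Let $\bsigma$ be a primitive directive sequence. The image of the
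continuous extension $\Om{A_n}\to\Om{A_0}$ of $\sigma_{0,n}$ is
$\cl{\sigma_{0,n}(A_n^+)}$.

\begin{definition}[\cite{ACG}]
  The sequence $\bsigma$ is \emph{saturating} if its \emph{profinite
    image} $\bigcap_{n\in\nn}\cl{\sigma_{0,n}(A_n^+)}$ contains a maximal
  subgroup of $J(X_0)$.
\end{definition}

\begin{corollary}
  \label{c:words}
  The sequence $\bsigma$ is saturating if and only if some $x\in X_0$ has
  the following property:
  \begin{equation}
    \label{eq:saturation}
    \text{for every $n$ there is $N$ such that }
    W_N(x)\subseteq\sigma_{0,n}(A_n^+).
  \end{equation}
\end{corollary}

\begin{proof}
  The language $K=\sigma_{0,n}(A_n^+)$ is rational, so $\cl K$ is open. By
  compactness, $H(x)\subseteq\cl K$ if and only if
  $\cl{W_N(x)}\subseteq\cl K$ for some $N$. Since words are isolated, the
  last inclusion means that $W_N(x)\subseteq K$. Now use
  Lemma~\ref{l:subgroups}.
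\end{proof}

Statements~\ref{i:main-1} and~\ref{i:main-3} of Theorem~\ref{t:main}
follow by comparing~\eqref{eq:saturation} with the definition of a frame.

\begin{theorem}
  \label{t:recognizable-saturating}
  If $\bsigma$ is recognizable, then it is saturating.
\end{theorem}

\begin{proof}
  The sets $\sigma_{0,n}(X_n)$ are nonempty, compact and nested, so they
  have a common point $x\in X_0$. Fix $n$, put $\varphi=\sigma_{0,n}$, and
  write $x=\varphi(y)$ with $y\in X_n$. By
  Proposition~\ref{p:frames}\ref{i:frames-1}, the words $u=y[0,\ell)$ and
  $v=y[-\ell,0)$ form a frame for $\varphi$ in $X_n$ when $\ell$ is large.
  For $N\ge\max(|\varphi(u)|,|\varphi(v)|)$ we get
  \begin{equation*}
    W_N(x)\subseteq L(X_0)\cap\varphi(u)A_0^*\varphi(v)
    \subseteq\varphi(A_n^+).
  \end{equation*}
  So $x$ satisfies~\eqref{eq:saturation}.
\end{proof}

\begin{theorem}
  \label{t:saturating-recognizable}
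  If $\bsigma$ is saturating and encoding, then it is recognizable.
\end{theorem}

\begin{proof}
  Let $x$ satisfy~\eqref{eq:saturation}. Fix $n$, put
  $\varphi=\sigma_{0,n}$, and take $N$ with
  $W_N(x)\subseteq\varphi(A_n^+)$. Choose $m\ge n$ such that
  $|\sigma_{0,m}(a)|\ge N$ for all $a\in A_m$.
  By~\eqref{eq:saturation} at level $m$, the set $W_N(x)$ contains a word
  of the form $\sigma_{0,m}(t)$. Let $a$ and $b$ be the first and last
  letters of $t$, and put $u=\sigma_{n,m}(a)$ and $v=\sigma_{n,m}(b)$.
  These words belong to $L(X_n)$. Moreover, $\varphi(u)$ begins with
  $x[0,N)$ and $\varphi(v)$ ends with $x[-N,0)$, so that
  \begin{equation*}
    L(X_0)\cap\varphi(u)A_0^*\varphi(v)\subseteq W_N(x)
    \subseteq\varphi(A_n^+).
  \end{equation*}
  Thus $(u,v)$ is a frame, and the encoding $\sigma_{0,n}$ is recognizable
  in $X_n$ by Proposition~\ref{p:frames}\ref{i:frames-2}.
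\end{proof}

\section{Recurrent directive sequences}
\label{s:recurrent}

\subsection{Elementary homomorphisms}

A homomorphism $\varphi\from A^+\to B^+$ \emph{factors through} an
alphabet $C$ if it is a composite of homomorphisms $A^+\to C^+\to B^+$.
Following Ehrenfeucht and Rozenberg~\cite{ER}, we call it
\emph{elementary} if it factors through no alphabet with fewer letters
than $A$.

The next proposition is a form of the defect theorem for bi-infinite
words~\cite{KMP}; see also~\cite{BPR}. In the proof, the regrouping of
letters in the first case is the device used for the classical defect
theorem~\cite{BPPR}, while the second case is
essentially~\cite[Lemma~3.3]{BSTY}.

\begin{proposition}
  \label{p:elementary}
  An elementary homomorphism $\varphi\from A^+\to B^+$ is recognizable in
  every aperiodic shift space $Y\subseteq A^\zz$.
\end{proposition}

\begin{proof}
  We argue by induction on the total length $\sum_{a\in A}|\varphi(a)|$.
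  We may assume that every letter of $B$ occurs in some $\varphi(a)$.

  Suppose first that some $c\in B$ begins no word $\varphi(a)$. Then each
  $\varphi(a)$ is a product of words $dc^j$ with $d\in B\setminus\{c\}$
  and $j\ge0$. Regard the set $D$ of the words $dc^j$ so obtained as an
  alphabet. We get $\varphi=\gamma\circ\psi$, where
  $\gamma\from D^+\to B^+$ sends each letter to the word it stands for.
  The homomorphism $\gamma$ is recognizable in every shift space: the
  cuts are the positions carrying a letter other than $c$, and each block
  determines its label. The homomorphism $\psi$ is elementary because
  $\varphi$ is, and it has smaller total length because $c$ occurs in
  some $\varphi(a)$. The induction hypothesis and
  Lemma~\ref{l:composition} settle this case.

  Suppose now that every letter of $B$ begins some $\varphi(a)$. As
  $\varphi$ factors through~$B$, we have $\card(B)\ge\card(A)$, so the
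  words $\varphi(a)$ begin with pairwise distinct letters. Thus a block
  and its label are determined by the first letter of the block. Assume
  that some $x$ has distinct centered representations $(k,y)$ and
  $(k',y')$ in~$Y$. The two factorizations agree to the right of any
  common cut, so there is $i_0$ such that no $i\le i_0$ is a common cut.

  For $i\le i_0$, let $s_i$ be the pair of words $(x[i,j),x[i,j'))$, where
  $j$ and $j'$ are the least cuts $\ge i$ of the two factorizations. These
  pairs range over a finite set $S$. One component of $s_i$ is nonempty,
  so $s_i$ determines $x[i]$. It therefore determines $s_{i+1}$: replace
  an empty component, if there is one, by the block beginning with $x[i]$,
  and then delete the first letter of both components. Hence there is a
  map $f\from S\to S$ with $s_{i+1}=f(s_i)$ for all $i<i_0$. All the $s_i$
  lie in $\bigcap_n f^n(S)$, a set that $f$ permutes, so the sequence
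  $(s_i)_{i\le i_0}$ is periodic. Since $s_i$ tells whether a block of the
  first factorization starts at $i$, and with which label, $y$ has a
  periodic left tail. As $Y$ is closed and shift invariant, it contains a
  periodic point, a contradiction.
\end{proof}

\subsection{Recurrence and recognizability}

The following theorem includes Theorem~\ref{t:main}\ref{i:main-4}, and so
completes the proof of Theorem~\ref{t:main}.

\begin{theorem}
  \label{t:recurrent}
  For a recurrent primitive directive sequence $\bsigma$, the following
  conditions are equivalent:
  \begin{enumerate}
  \item\label{i:rec-1} $\bsigma$ is recognizable;
  \item\label{i:rec-2} $\bsigma$ is eventually recognizable;
  \item\label{i:rec-3} $X_m$ is aperiodic for all large $m$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \ref{i:rec-1}$\Rightarrow$\ref{i:rec-2} This is immediate.

  \ref{i:rec-2}$\Rightarrow$\ref{i:rec-3} Suppose that $X_m$ has a point
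  of period $p$. Take $n>m$ with $|\sigma_{m,n}(a)|>p$ for all $a\in A_n$.
  Some shift of that point has the form $\sigma_{m,n}(y)$ with $y\in X_n$,
  and it has the two centered representations $(0,y)$ and $(p,y)$. By
  Lemma~\ref{l:composition}, this is impossible when $m$ is large.

  \ref{i:rec-3}$\Rightarrow$\ref{i:rec-1} Among all $n\ge1$ and all
  factorizations $\sigma_{0,n}=\alpha\circ\beta$ through an alphabet~$C$,
  choose one with $\card(C)$ least. There are infinitely many $m$ such
  that $X_m$ is aperiodic and $\sigma_{m,m+n}=\sigma_{0,n}$. For each of
  them,
  \begin{equation*}
    \sigma_{0,m+n}=(\sigma_{0,m}\circ\alpha)\circ\beta,
  \end{equation*}
  so the choice of $C$ forces
  $\sigma_{0,m}\circ\alpha\from C^+\to A_0^+$ to be elementary. The shift
  space $Z=\beta\gen{X_{m+n}}$ satisfies $\alpha\gen Z=X_m$, and is
  therefore aperiodic. By Proposition~\ref{p:elementary},
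  $\sigma_{0,m}\circ\alpha$ is recognizable in $Z$. By
  Lemma~\ref{l:composition}, $\sigma_{0,m}$ is recognizable in $X_m$. As
  this holds for infinitely many $m$, the sequence $\bsigma$ is
  recognizable.
\end{proof}

\begin{remark}
  Condition~\ref{i:rec-3} holds whenever $X(\bsigma)$ is aperiodic. So
  every recurrent primitive directive sequence representing an aperiodic
  shift space is recognizable. The case of a constant sequence is
  Moss\'e's theorem, which was not used above.
\end{remark}

\end{document}
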